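\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title[The Kerov conjecture without positivity]
{Exponentially bounded specializations of the algebra of symmetric functions:
The Kerov conjecture without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\rho>0$ and all complex $q,t$ in the open unit disk, we classify the
homomorphisms from the algebra of symmetric functions to $\C$ whose values on
Macdonald functions have exponentially bounded dimension-weighted
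$\ell^{\rho}$ norms. For $\rho=1$ and real $q,t$ we compute the exact rate of
growth. The classification of Macdonald-positive specializations, conjectured
by Kerov and proved by Matveev, becomes the case of equality in the triangle
inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Positivity and growth}
We begin with the Kerov--Matveev theorem and then state its extension to
complex specializations.

Let $\Lambda$ be the algebra of symmetric functions over $\C$. We write
$p_k,h_k,e_k,S_\la$ for the power sums and the complete, elementary and Schur
functions. We write $P_\la,Q_\la$ for the Macdonald functions with parameters
$|q|,|t|<1$, and put $g_k:=Q_{(k)}$. A {\it specialization} is a homomorphism
$\theta:\Lambda\to\C$. It is encoded by the formal series
\begin{align}
\label{Pi}
\Pi_\theta(z):=\sum_{k\geq0}\theta(g_k)z^k
=\exp\Big(\sum_{k\geq1}\frac{1-t^k}{1-q^k}\,\theta(p_k)\frac{z^k}{k}\Big).
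\end{align}
Given a triple $x=(\alpha;\beta;\gamma)$, where $\alpha,\beta$ are absolutely
summable complex sequences and $\gamma\in\C$, define $\theta_x$ by
\begin{align}
\label{thetax}
\Pi_{\theta_x}(z)=e^{\gamma z}\prod_{i}\frac{(t\alpha_iz;q)_\infty}{(\alpha_iz;q)_\infty}
\prod_{j}(1+\beta_jz),\qquad (w;q)_\infty:=\prod_{m\geq0}(1-wq^m).
\end{align}
The following statement was conjectured by S.V.~Kerov \cite{Ker} and proved by
K.~Matveev \cite{Mat}. For $q=t$ it is the Edrei--Thoma theorem
\cite{ASW}, \cite{Edr}, \cite{Th}.

\begin{theorem}[Matveev]
\label{thm:Kerov}
Let $-1<q,t<1$. A specialization $\theta$ satisfies $\theta(Q_\la)\geq0$ for
all $\la$ if and only if $\theta=\theta_x$ for a triple $x$ with non-negative
entries.
\end{theorem}

For real $q,t$ write $g_1^n=\sum_{|\la|=n}d_\la Q_\la$. The number $d_\la$ is
positive. Up to a factor exponential in $n$ it equals the number $\dim\la$ of
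standard tableaux of shape $\la$. Consider the total variation
\begin{align*}
V_n(\theta):=\sum_{|\la|=n}d_\la\,|\theta(Q_\la)|,\qquad\text{and put}\quad
R(\theta):=\limsup_{n\to\infty}V_n(\theta)^{1/n}.
\end{align*}
Positivity of $\theta$ gives $V_n(\theta)=\theta(g_1)^n$. It turns out that the
product form \eqref{thetax} is already forced by any exponential bound on
$V_n(\theta)$. This is the case $\rho=1$ of our main result, which
characterizes all meromorphic functions of finite order by the size of the
numbers $\theta(Q_\la)$.

Call a pair of sequences $(\alpha,\beta)$, or a triple $(\alpha;\beta;\gamma)$,
{\it reduced} if $\alpha_i+\beta_j\neq0$ whenever $\alpha_i,\beta_j\neq0$.

\begin{theorem}
\label{thm:main}
Let $q,t\in\C$, $|q|,|t|<1$, and $\rho>0$. The following conditions on a
specialization $\theta$ are equivalent.
\begin{enumerate}
\item There is $C$ such that
$\sum_{|\la|=n}\dim\la\cdot|\theta(Q_\la)|^{\rho}\leq C^n$ for all $n$.

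\item There are complex $\alpha_i,\beta_j$ with
$\sum_i|\alpha_i|^\rho+\sum_j|\beta_j|^\rho<\infty$, such that
\begin{align}
\label{powersums}
\theta(p_k)=\sum_i\alpha_i^k+(-1)^{k-1}\frac{1-q^k}{1-t^k}\sum_j\beta_j^k
\qquad\text{for all integers }k>\rho.
\end{align}

\item There are a polynomial $U$ of degree at most $\rho$ and complex $a_i,b_j$
with $\sum_i|a_i|^\rho+\sum_j|b_j|^\rho<\infty$, such that
\begin{align*}
\Pi_\theta(z)=e^{U(z)}\frac{\prod_jE(b_jz)}{\prod_iE(a_iz)},\qquad
E(w):=(1-w)\exp\Big(\sum_{1\leq k\leq\rho}\frac{w^k}{k}\Big).
\end{align*}
\end{enumerate}
The pair $(\alpha,\beta)$ in (2) can be chosen reduced, and its nonzero entries
are then unique up to order.
\end{theorem}

Hence, by Hadamard's factorization theorem, $\Pi_\theta$ extends to a
meromorphic function of finite order if and only if (1) holds for some $\rho$,
and the order is the infimum of such $\rho$. For $\rho=1$ condition (2) says
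that $\theta=\theta_x$. In this case we determine the rate of growth.

\begin{theorem}
\label{thm:rate}
Let $-1<q,t<1$. For every reduced triple $x=(\alpha;\beta;\gamma)$
\begin{align*}
R(\theta_x)=\|x\|:=|\gamma|+\frac{1-t}{1-q}\sum_i|\alpha_i|+\sum_j|\beta_j|.
\end{align*}
For every specialization not of the form $\theta_x$ we have $R(\theta)=\infty$.
\end{theorem}

\begin{corollary}
\label{cor:Kerov}
Let $-1<q,t<1$. If $R(\theta)=\theta(g_1)$, then $\theta=\theta_x$ for a triple
$x$ with non-negative entries.
\end{corollary}

Indeed, $\theta=\theta_x$ with $x$ reduced, and the equality
$\|x\|=\gamma+\frac{1-t}{1-q}\sum\alpha_i+\sum\beta_j$ forces every summand to
be non-negative. The corollary contains the hard direction of Theorem
\ref{thm:Kerov}. It also shows that positivity cannot fail by a little: if
$\theta(g_1)=1$ and $V_n(\theta)=e^{o(n)}$, then $V_n(\theta)=1$ for all $n$.

\subsection{Harmonic functions on the Young graph}
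In this subsection we drop multiplicativity as well. Let $-1<q,t<1$. A complex
function $f$ on partitions is {\it harmonic} on the Young graph with Macdonald
multiplicities if
\begin{align*}
f(\mu)=\sum_{\la\supset\mu,\ |\la|=|\mu|+1}\psi_{\la/\mu}\,f(\la)
\qquad\text{for all }\mu,
\end{align*}
where $\psi_{\la/\mu}$ are the Pieri coefficients of Section
\ref{sec:Macdonald}. By \cite[Sec.~6]{Mat}, the non-negative harmonic functions
are the integrals of the functions $\la\mapsto\theta_x(Q_\la)$ against finite
positive measures on the Thoma simplex $\{x\geq0:\ \theta_x(g_1)=1\}$. Complex
points account for all harmonic functions of exponential growth.

\begin{theorem}
\label{thm:Poisson}
Let $-1<q,t<1$. A harmonic function $f$ satisfies
$\sum_{|\la|=n}d_\la|f(\la)|\leq C^{n+1}$ for some $C$ and all $n$ if and only
if
\begin{align*}
f(\la)=\int\theta_x(Q_\la)\,m(dx)
\end{align*}
for a finite complex measure $m$ on $\{x:\ \theta_x(g_1)=1,\ \|x\|\leq L\}$,
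for some $L<\infty$.
\end{theorem}

\subsection{Earlier results and approaches}
We now indicate what was known and which ideas we borrow.

The first proofs of the Schur case of Theorem \ref{thm:Kerov} were
complex-analytic. Poles and zeroes were divided out in \cite{ASW}, and the
remaining entire factor was identified in \cite{Edr} by Nevanlinna theory.
Asymptotic proofs were given in \cite{VK}, \cite{BuG} and, for Jack functions,
in \cite{KOO}. The proof in \cite{Mat} combines pole removal with a
combinatorial argument, and both parts compare sums of non-negative terms. It
is pointed out in \cite[Sec.~1.4]{Mat} that extending the function-theoretic
approach to Macdonald functions is an interesting problem. Theorem
\ref{thm:main} gives such an extension, through Hadamard's theory of finite
order rather than Edrei's own argument. We have not found Theorems
\ref{thm:main}, \ref{thm:rate} and \ref{thm:Poisson} in the literature, even
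for $q=t$. The hypothesis (1) is modelled on the growth condition in Deligne's
theorem on tensor categories \cite{Del}.

Prepending a long row to a partition in order to split off a parameter is the
device of the pole removal lemma of \cite{Mat}. Our Lemma \ref{lemma:block} is
a version for complex parameters that is uniform in the partition. V.~Gorin
\cite{Gor} has recently proved the law of large numbers for Macdonald-positive
specializations with $0\leq q,t<1$. From that paper we take the identity
\eqref{skewsum} and the idea of combining a monomial estimate with exponential
tilting.

Our results have the following limitations. The proof uses Haiman's positivity
theorem \cite{Hai}, so it is less elementary than that of \cite{Mat}. We find
the exact growth rate only for $\rho=1$ and real $q,t$. We do not settle the
other question raised in \cite{Mat}, the non-negativity of the Macdonald
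structure constants for $0\leq q,t<1$; see \cite{Saf} for a recent announcement
on the multiplicity one case.

\subsection{Synopsis of the proof}
Sections \ref{sec:Macdonald} and \ref{sec:spec} contain the background. The
proof has three parts.

In the first part (Section \ref{sec:Schur}) we prove Theorem \ref{thm:main} for
Schur functions. Rectangular partitions give meromorphic continuation.
Partitions with suitably proportioned rows give summability of the poles. A
bound on the characters of symmetric groups then controls the degree of the
exponential factor.

In the second part (Section \ref{sec:compare}) we show that condition (1) does
not depend on $q,t$. The key result is Lemma \ref{lemma:Kostka}: up to an
exponential factor, the Kostka--Macdonald coefficient $K_{\la\mu}(q,t)$ is
bounded by {\it every} power of $\dim\la/\dim\mu$.

In the third part (Section \ref{sec:rate}) we prove Theorem \ref{thm:rate}. The
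upper bound is the triangle inequality. For the lower bound we have to rule out
cancellations. We exhibit partitions on which $|\theta_x|$ is comparable to
$\theta_{|x|}$, and show that they lie within $o(n)$ boxes of the most likely
partition for $\theta_{|x|}$.

Theorem \ref{thm:Poisson} is proved in Section \ref{sec:Poisson}.

\section{Schur and Macdonald functions}
\label{sec:Macdonald}
This section collects the facts that we use. Unless stated otherwise they can
be found in \cite[Ch.~I and VI]{Mac}. The letter $C$ denotes positive constants
that do not depend on the partitions involved and may change from line to line.
There are at most $2^n$ partitions of size $\leq n$, and the number of
partitions of $n$ is $e^{o(n)}$.

Let $N^\la_{\mu\nu}$ be the Littlewood--Richardson coefficients and $n=|\la|$.
Counting dimensions in a restricted and in an induced representation gives
$N^\la_{\mu\nu}\dim\mu\dim\nu\leq\dim\la$ and
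$N^\la_{\mu\nu}\dim\la\leq\binom{n}{|\mu|}\dim\mu\dim\nu$. Hence
\begin{align}
\label{LR}
N^\la_{\mu\nu}\neq0\quad\Longrightarrow\quad N^\la_{\mu\nu}\leq2^n
\quad\text{and}\quad 1\leq\frac{\dim\la}{\dim\mu\dim\nu}\leq2^n.
\end{align}
If $\la$ has at most $r$ rows, then
$\dim\la=n!\prod_{i<j}(l_i-l_j)/\prod_il_i!$ with $l_i=\la_i+r-i$. So
\begin{align}
\label{Frobenius}
\dim\la\geq(n+r)^{-r^2}\frac{n!}{\la_1!\cdots\la_r!}.
\end{align}
We need two further classical results.

\begin{proposition}[Hadamard \cite{Had}, see also \cite{Sue}]
\label{prop:Hadamard}
Let $H(z)=\sum_mH_mz^m$ have a positive radius of convergence. Let $R_j$ be the
radius of the largest disk centered at $0$ to which $H$ extends meromorphically
with at most $j$ poles, counted with multiplicity. Then
\begin{align*}
\limsup_{m\to\infty}\big|\det[H_{m-i+j}]_{i,j=1}^r\big|^{1/m}
=(R_0R_1\cdots R_{r-1})^{-1}.
\end{align*}
\end{proposition}

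\begin{proposition}[Fomin and Lulov \cite{FL}]
\label{prop:FL}
Let $n=km$ and $p_k^m=\sum_{|\la|=n}\chi^\la S_\la$. Then
$|\chi^\la|\leq m!\,k^m(n!)^{-1/k}(\dim\la)^{1/k}$.
\end{proposition}
By Stirling's formula $m!\,k^m(n!)^{-1/k}=O(\sqrt n)$ for fixed $k$.

\smallskip

For a box $s\in\la$ with arm length $a$ and leg length $l$ put
$b_\la(s):=(1-q^at^{l+1})/(1-q^{a+1}t^l)$, and put $b_\la(s):=1$ for
$s\notin\la$. Let $c_\la$ and $c'_\la$ be the products over $s\in\la$ of the
numerators and of the denominators. Then $c_\la P_\la=c'_\la Q_\la$ and
$C^{-n}\leq|c_\la|,|c'_\la|\leq C^n$. Write $\mu\prec\la$ if $\la/\mu$ is a
horizontal strip. For such a pair let
\begin{align}
\label{phipsi}
\phi_{\la/\mu}:=\prod_{j:\ \la'_j>\mu'_j}\ \prod_i\frac{b_\la(i,j)}{b_\mu(i,j)},
\qquad
\psi_{\la/\mu}:=\prod_{j:\ \la'_j=\mu'_j}\ \prod_i\frac{b_\mu(i,j)}{b_\la(i,j)}.
\end{align}
Only the rows that meet $\la/\mu$ contribute to $\psi_{\la/\mu}$. In one
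variable $\alpha$ the skew function $Q_{\la/\mu}$ equals
$\phi_{\la/\mu}\alpha^{|\la|-|\mu|}$ if $\mu\prec\la$, and vanishes otherwise.
The Pieri formula reads
\begin{align}
\label{Pieri}
g_kQ_\mu=\sum_{\la\succ\mu,\ |\la|=|\mu|+k}\psi_{\la/\mu}Q_\la.
\end{align}
The automorphism $p_k\mapsto(-1)^{k-1}\frac{1-q^k}{1-t^k}p_k$ sends
$Q_\la(q,t)$ to $P_{\la'}(t,q)$. We refer to this as {\it duality}.

Suppose that $-1<q,t<1$. The boxes of one row have distinct arm lengths, and
$|\log b_\la(s)|\leq C\max(|q|,|t|)^{a+1}$. Therefore:
\begin{equation}
\label{row}
\parbox{0.85\textwidth}{\it The product of $b_\la(s)$ over any set of boxes of
one row lies in $[C^{-1},C]$. It tends to $1$ uniformly as the smallest arm
length in the set tends to infinity.}
\end{equation}
By \eqref{Pieri}, $d_\la$ is a sum over standard tableaux of products of
one-box coefficients $\psi$. So
\begin{align}
\label{dbounds}
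C^{-|\la|}\dim\la\leq d_\la\leq C^{|\la|}\dim\la,\qquad
d_\la\geq C^{-(|\la|-|\mu|)}d_\mu\quad\text{for }\mu\subset\la.
\end{align}
By the tableau formula for $P_\la$, the number $d_\la$ is also the coefficient
of the monomial symmetric function $m_{(1^n)}$ in $P_\la$. Applying the
coproduct to $g_1^n$ gives
\begin{align}
\label{skewsum}
\sum_{|\la|=n}d_\la Q_{\la/\mu}=\binom{n}{|\mu|}d_\mu\,g_1^{\,n-|\mu|}.
\end{align}

Finally, denote by $F[X(1-u)]$ and $F[X/(1-u)]$ the images of $F\in\Lambda$
under $p_k\mapsto(1-u^k)^{\pm1}p_k$. The Kostka--Macdonald coefficients satisfy
\begin{align}
\label{Kostka}
c'_\mu Q_\mu=\sum_\la K_{\la\mu}(q,t)\,S_\la[X(1-t)],\qquad
S_\la[X/(1-q)]=\sum_\mu K_{\la\mu}(q,t)\,\frac{Q_\mu}{c_\mu}.
\end{align}
The first formula is their definition. The second follows from it, because
$\{S_\la[X(1-t)]\}$ and $\{S_\la[X/(1-q)]\}$ are dual bases for the Macdonald
scalar product, and so are $\{Q_\mu\}$ and $\{P_\mu\}$.

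\begin{proposition}[Haiman \cite{Hai}]
\label{prop:Haiman}
$K_{\la\mu}(q,t)$ is a polynomial with non-negative integer coefficients.
\end{proposition}

\section{Complex specializations}
\label{sec:spec}
The {\it union} $(\theta_1,\theta_2)$ of two specializations sends $p_k$ to
$\theta_1(p_k)+\theta_2(p_k)$. The {\it negative} $-\theta$ sends $p_k$ to
$-\theta(p_k)$. We have $(-\theta)(S_\la)=(-1)^{|\la|}\theta(S_{\la'})$ and
\begin{align}
\label{union}
(\theta_1,\theta_2)(S_\la)=\sum_{\mu,\nu}N^\la_{\mu\nu}\theta_1(S_\mu)\theta_2(S_\nu),
\qquad
(\theta_1,\theta_2)(Q_\la)=\sum_\mu\theta_1(Q_{\la/\mu})\theta_2(Q_\mu).
\end{align}
A triple $x$ is {\it finite} if it has finitely many nonzero entries. For real
$q,t$ and finite $x$, the number $\theta_x(Q_{\la/\mu})$ is a polynomial in the
entries of $x$ with non-negative coefficients, see \cite[Sec.~3]{Mat}. Let $|x|$
be the triple of absolute values. Passing to the limit we get, for all $x$,
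\begin{align}
\label{domination}
|\theta_x(Q_{\la/\mu})|\leq\theta_{|x|}(Q_{\la/\mu}),\qquad
\theta_{|x|}(g_1)=\|x\|.
\end{align}
Duality exchanges $q$ with $t$ and $\alpha$ with $\beta$, and multiplies
$\gamma$ by a positive constant.

Let $\cF_\rho$ be the set of specializations such that
\begin{align}
\label{Frho}
\theta(p_k)=\sum_ia_i^k-\sum_jb_j^k\quad\text{for all }k>\rho,\qquad
\Sigma:=\sum_i|a_i|^\rho+\sum_j|b_j|^\rho<\infty
\end{align}
for some complex $a_i,b_j$. This set does not depend on $q,t$.

\begin{lemma}
\label{lemma:reduced}
Each of the conditions (2), (3) of Theorem \ref{thm:main} is equivalent to
$\theta\in\cF_\rho$. In (2) a reduced pair exists, and its nonzero entries are
unique up to order.
\end{lemma}

\begin{proof}
The sequences of the form \eqref{Frho} are stable under multiplication by
$1-u^k$ and by $(1-u^k)^{-1}=\sum_{i\geq0}(u^i)^k$ for $|u|<1$. By \eqref{Pi}
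this shows that (3) is equivalent to $\theta\in\cF_\rho$. For (2) use the
following identities, valid for all $k\geq1$:
\begin{align}
\label{conversion}
\begin{split}
(-1)^{k-1}\frac{1-q^k}{1-t^k}\beta^k
&=\sum_{i\geq0}(-qt^i\beta)^k-\sum_{i\geq0}(-t^i\beta)^k,\\
-b^k&=\sum_{i\geq1}(t^ib)^k+(-1)^{k-1}\frac{1-q^k}{1-t^k}\sum_{i\geq0}(-q^ib)^k.
\end{split}
\end{align}

If $\alpha_i=-\beta_j=z\neq0$, then replacing $(\alpha_i,\beta_j)$ by
$(qz,-tz)$ does not change \eqref{powersums}. Perform such moves repeatedly,
always with $|z|$ as large as possible. A move with $|z|\geq\epsilon$ lowers
$\sum|\alpha_i|^\rho$ by at least $(1-|q|^\rho)\epsilon^\rho$, so there are
finitely many such moves for each $\epsilon>0$. Hence every entry is eventually
constant or tends to $0$, and the limiting pair is reduced. It satisfies
\eqref{powersums} by dominated convergence.

Take two reduced pairs for the same $\theta$. For $z\neq0$ let $A(z)$ be the
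difference of the multiplicities of $z$ in the two sequences $\alpha$, and let
$B(z)$ be the difference of the multiplicities of $-z$ in the two sequences
$\beta$. Then $\sum_z\big((1-t^k)A(z)-(1-q^k)B(z)\big)z^k=0$ for all $k>\rho$.
If $A,B$ are not both zero, take a point $z$ of the largest modulus in the
union of their supports. The generating function of these sums has no pole at
$1/z$, so $A(z)=B(z)\neq0$. Then one of the two pairs is not reduced, which is
a contradiction.
\end{proof}

\section{Proof. Part I: Schur functions}
\label{sec:Schur}
Let $\cG_\rho$ be the set of specializations for which there is $R\geq1$ with
\begin{align}
\label{Grho}
|\theta(S_\la)|\leq R^{|\la|}(\dim\la)^{-1/\rho}\qquad\text{for all }\la.
\end{align}
In this section we prove the following statement.

\begin{proposition}
\label{prop:Schur}
$\cG_\rho=\cF_\rho$.
\end{proposition}

We will repeatedly use a consequence of \eqref{union} and \eqref{LR}:
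\begin{equation}
\label{unionbound}
\parbox{0.85\textwidth}{\it If $|\theta_i(S_\mu)|\leq A_i(\dim\mu)^{-1/\rho}$
for $i=1,2$ and all $|\mu|\leq n$, then $(\theta_1,\theta_2)$ satisfies the
same bounds with the constant $C^nA_1A_2$, where $C=C(\rho)$.}
\end{equation}
In particular $\cG_\rho$ is closed under unions. It is also closed under taking
negatives, since $\dim\la'=\dim\la$. Put
$H_\theta(z):=\sum_m\theta(h_m)z^m$, so that $H_{-\theta}=1/H_\theta$.

\begin{lemma}
\label{lemma:sufficient}
$\cF_\rho\subset\cG_\rho$.
\end{lemma}

\begin{proof}
Let $\theta$ satisfy \eqref{Frho}. Fix $n\geq1$ and define $r\geq1$ by
$r^\rho=\sqrt n$. Call a parameter $w\in\{a_i\}\cup\{b_j\}$ {\it large} if
$|2rw|>1$, and {\it small} otherwise. There are at most $2^\rho\Sigma\sqrt n$
large parameters. Write $\theta=(\theta_1,-\theta_2,\theta_3)$, where
$\theta_1$ is the evaluation at the large $a_i$ and $\theta_2$ is the evaluation
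at the large $b_j$. By \eqref{unionbound} it suffices to show that
$|\theta_i(S_\mu)|\leq C^n(\dim\mu)^{-1/\rho}$ for $i=1,2,3$ and $|\mu|\leq n$,
with $C$ independent of $n$.

Let $|a_1|\geq\dots\geq|a_M|$ be the large $a_i$. A semistandard tableau with
entries $\leq M$ is determined by the number of times each entry occurs in each
row. So there are at most $2^{M^2+n}\leq C^n$ such tableaux of shape $\mu$, and
$|\theta_1(S_\mu)|\leq C^n\prod_i|a_i|^{\mu_i}$. On the other hand,
\begin{align*}
\dim\mu\prod_i|a_i|^{\rho\mu_i}
\leq\frac{|\mu|!}{\prod_i\mu_i!}\prod_i|a_i|^{\rho\mu_i}\leq\Sigma^{|\mu|}.
\end{align*}
This proves the bound for $\theta_1$, and $\theta_2$ is treated in the same
way.

For $\theta_3$ we have
\begin{align*}
|\theta_3(p_k)|r^k&\leq\sum_{w\text{ small}}|rw|^k\leq2^{\rho-k}\Sigma\sqrt n
&&\text{for }k>\rho,\\
|\theta_3(p_k)|r^k&\leq|\theta(p_k)|r^k+\sum_{w\text{ large}}|2rw|^\rho\leq C\sqrt n
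&&\text{for }k\leq\rho.
\end{align*}
Hence $|\log H_{\theta_3}(z)|\leq C\sqrt n$ for $|z|\leq r$, and so
$|\theta_3(h_m)|,|\theta_3(e_m)|\leq e^{C\sqrt n}r^{-m}$. The Schur function of
a hook of size $m\leq n$ is an alternating sum of at most $n$ products
$h_ie_{m-i}$. By the Giambelli formula $S_\mu$ is a determinant of order
$d\leq\sqrt n$ in Schur functions of hooks. Therefore
\begin{align*}
|\theta_3(S_\mu)|\leq d!\,\big(ne^{2C\sqrt n}\big)^dr^{-|\mu|}\leq C^nr^{-|\mu|}.
\end{align*}
It remains to note that
$\dim\mu\leq\sqrt{|\mu|!}\leq n^{|\mu|/2}=r^{\rho|\mu|}$.
\end{proof}

\begin{lemma}
\label{lemma:poles}
If $\theta$ satisfies \eqref{Grho}, then $H_\theta$ extends to a meromorphic
function on $\C$. Its poles $1/a_i$, listed with multiplicity, satisfy
$\sum_i|a_i|^\rho\leq R^\rho$.
\end{lemma}

\begin{proof}
The series $H:=H_\theta$ converges for $|z|<1/R$. The determinant in
Proposition \ref{prop:Hadamard} is $\theta(S_{(m^r)})$. By \eqref{Grho} and
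\eqref{Frobenius} we get $(R_0\cdots R_{r-1})^{-1}\leq(Rr^{-1/\rho})^r$. Hence
$R_j\to\infty$, and $H$ is meromorphic on $\C$.

Order the poles so that $|a_1|\geq|a_2|\geq\cdots$, take the first $r$ of them,
and fix $L>1/|a_r|$. Let $o_i:=\#\{j\leq i:a_j=a_i\}$. Then $H$ has a pole of
order at least $o_i$ at $1/a_i$. By Hermite interpolation at the poles of $H$
in $|z|\leq L$, there is a polynomial $D_i$ such that
$D_i(z)H(z)-(1-a_iz)^{-o_i}$ is holomorphic in $|z|\leq L$. The coefficient of
$z^m$ in $D_iH$ is thus
\begin{align*}
u_i(m)=\binom{m+o_i-1}{o_i-1}a_i^m+O(L^{-m}).
\end{align*}
Put $\Sigma_r:=\sum_{i\leq r}|a_i|^\rho$, $\xi_i:=|a_i|^\rho/\Sigma_r$ and
$K:=\max_i\deg D_i$. For large $m$ let $N_i:=\lfloor m\xi_i\rfloor-Ki$, and
consider
\begin{align*}
\Delta:=\det\big[u_i(N_i-i+j)\big]_{i,j=1}^r.
\end{align*}
Divide the $i$-th row by $a_i^{N_i-i}$. Up to an exponentially small error, its
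$j$-th entry becomes $a_i^j$ times a polynomial in $j$ with leading term
$j^{o_i-1}/(o_i-1)!$ and with coefficients bounded by a power of $m$.
Operations on rows with equal $a_i$ remove the lower terms of these
polynomials. The confluent Vandermonde determinant $\det[j^{o_i-1}a_i^j]$ is
nonzero and does not depend on $m$. Hence
$|\Delta|\geq C^{-1}\prod_i|a_i|^{N_i}$ for large $m$.

By multilinearity and the Jacobi--Trudi identity, $\Delta$ is a linear
combination of the numbers $\theta(S_\la)$ with $N_i-K\leq\la_i\leq N_i$. The
coefficients do not depend on $m$, and all these $\la$ are partitions. So for
one of them $|\theta(S_\la)|\geq C^{-1}\prod_i|a_i|^{\la_i}$. By
\eqref{Frobenius} and Stirling's formula
$\dim\la\geq m^{-C}\prod_i\xi_i^{-\la_i}$. Therefore
\begin{align*}
R^{\rho|\la|}\geq\dim\la\cdot|\theta(S_\la)|^\rho\geq m^{-C}\Sigma_r^{|\la|}.
\end{align*}
Letting $m\to\infty$ we get $\Sigma_r\leq R^\rho$.
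\end{proof}

\begin{lemma}
\label{lemma:entire}
If $\tau\in\cG_\rho$ and both $H_\tau$ and $1/H_\tau$ are entire, then
$\tau(p_k)=0$ for all $k>\rho$.
\end{lemma}

\begin{proof}
Let $\la=(N)\cup\mu$ have first row $N$ and size $n$. Expansion of the
Jacobi--Trudi determinant along its first row gives
$S_\la=\sum_{j\geq0}(-1)^jh_{N+j}S_{\mu/(1^j)}$. Here $S_{\mu/(1^j)}$ is a sum
of distinct Schur functions of degree $|\mu|-j$. The same applies to columns,
so by \eqref{Grho}
\begin{align}
\label{longrow}
|\tau(S_\la)|\leq(2R)^n\min\Big(\sup_{m\geq\la_1}|\tau(h_m)|,\
\sup_{m\geq\la'_1}|\tau(e_m)|\Big).
\end{align}
Fix $L>1$. By the hook length formula $\dim\la\geq n!/(\la_1+\la'_1)^n$. Hence
$\dim\la\leq L^n$ implies $\la_1+\la'_1\geq n/(eL)$. Since $H_\tau^{\pm1}$ are
entire, \eqref{longrow} gives $|\tau(S_\la)|\leq\epsilon_n^n$ for all such
$\la$, where $\epsilon_n\to0$. For the other $\la$ we use \eqref{Grho}. With
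$n=km$, Proposition \ref{prop:FL} yields
\begin{align*}
|\tau(p_k)|^m\leq O(\sqrt n)\sum_{|\la|=n}(\dim\la)^{1/k}|\tau(S_\la)|
\leq e^{o(n)}\Big(\big(L^{1/k}\epsilon_n\big)^n+\big(RL^{1/k-1/\rho}\big)^n\Big).
\end{align*}
So $|\tau(p_k)|^{1/k}\leq RL^{1/k-1/\rho}$. The exponent is negative and $L$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Schur}]
One inclusion is Lemma \ref{lemma:sufficient}. Let $\theta\in\cG_\rho$. Apply
Lemma \ref{lemma:poles} to $\theta$ and to $-\theta$. We find that $H_\theta$
is meromorphic, with poles $1/a_i$ and zeroes $1/b_j$ such that
$\sum|a_i|^\rho+\sum|b_j|^\rho<\infty$. Define $\sigma$ by
$H_\sigma(z)=\prod_jE(b_jz)/\prod_iE(a_iz)$. Then
$\sigma\in\cF_\rho\subset\cG_\rho$, and $\tau:=(\theta,-\sigma)$ satisfies the
assumptions of Lemma \ref{lemma:entire}. Hence $\theta(p_k)=\sigma(p_k)$ for
all $k>\rho$.
\end{proof}

\section{Proof. Part II: Comparison of bases}
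\label{sec:compare}
Consider matrices $A_{\la\mu}$ indexed by pairs of partitions of the same size
$n$. Call such a matrix {\it local} if for every real $s$ there is $C$ with
\begin{align*}
|A_{\la\mu}|\leq C^n\Big(\frac{\dim\la}{\dim\mu}\Big)^s
\qquad\text{for all }n\geq1\text{ and all }\la,\mu.
\end{align*}
Products and transposes of local matrices are local.

\begin{lemma}
\label{lemma:Kostka}
For all complex $|q|,|t|<1$ the matrix $K_{\la\mu}(q,t)$ is local.
\end{lemma}

\begin{proof}
Suppose first that $0\leq q,t<1$. The coefficient of $m_{(1^n)}$ in a symmetric
function is $n!$ times the coefficient of $p_1^n$ in its power sum expansion.
Taking this coefficient in \eqref{Kostka} we get
\begin{align*}
c_\mu d_\mu=(1-t)^n\sum_\la K_{\la\mu}(q,t)\dim\la,\qquad
\frac{\dim\la}{(1-q)^n}=\sum_\mu K_{\la\mu}(q,t)\frac{d_\mu}{c'_\mu}.
\end{align*}
By Proposition \ref{prop:Haiman} all the terms are non-negative. Together with
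\eqref{dbounds} this gives
\begin{align}
\label{firstpower}
K_{\la\mu}(q,t)\leq C^n\delta_{\la\mu}^*,\qquad\text{where }\
\delta_{\la\mu}^*:=\min\Big(\frac{\dim\la}{\dim\mu},\frac{\dim\mu}{\dim\la}\Big)\leq1.
\end{align}
Now let $q,t$ be complex and let $m$ be a positive integer. Since the
coefficients of $K_{\la\mu}$ are non-negative {\it integers}, it is a sum of
monomials $q^it^j$, possibly with repetitions. For non-negative numbers
$\sum y_i^m\leq(\sum y_i)^m$. Hence
\begin{align*}
|K_{\la\mu}(q,t)|\leq K_{\la\mu}(|q|,|t|)
\leq K_{\la\mu}\big(|q|^{1/m},|t|^{1/m}\big)^m.
\end{align*}
By \eqref{firstpower} at the point $(|q|^{1/m},|t|^{1/m})$, the right hand side
is at most $C^n(\delta^*_{\la\mu})^m$, with $C$ depending on $m$. Take
$m\geq|s|$.
\end{proof}

\begin{lemma}
\label{lemma:transfer}
The transition matrices between the bases $\{Q_\la\}$ and $\{S_\la\}$ are local
in both directions. Consequently, for a linear functional
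$\Phi:\Lambda\to\C$, a bound $|\Phi(Q_\la)|\leq C^{|\la|}(\dim\la)^{-1/\rho}$
for all $\la\neq\emptyset$ is equivalent to a bound of the same form for
$\Phi(S_\la)$.
\end{lemma}

\begin{proof}
Write
\begin{align*}
S_\la[X(1-u)]=\sum_{\mu,\nu}N^\la_{\mu\nu}(-u)^{|\nu|}S_\mu S_{\nu'}
=:\sum_\kappa U^u_{\la\kappa}S_\kappa.
\end{align*}
By \eqref{LR} we have $|U^u_{\la\kappa}|\leq C^n$, and $U^u_{\la\kappa}=0$
unless $2^{-n}\leq\dim\la/\dim\kappa\leq2^n$. So $U^u$ is local. By
\eqref{Kostka}
\begin{align*}
Q_\mu=\frac1{c'_\mu}\sum_{\la,\kappa}K_{\la\mu}U^t_{\la\kappa}S_\kappa,\qquad
S_\la=\sum_\kappa U^q_{\la\kappa}S_\kappa[X/(1-q)]
=\sum_{\kappa,\mu}U^q_{\la\kappa}K_{\kappa\mu}\frac{Q_\mu}{c_\mu}.
\end{align*}
The first claim now follows from Lemma \ref{lemma:Kostka}. For the second use
locality with $s=-1/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sum in condition (1) has at most $2^n$ terms. So (1) is equivalent to a
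bound $|\theta(Q_\la)|\leq C^{|\la|}(\dim\la)^{-1/\rho}$. By Lemma
\ref{lemma:transfer} this means $\theta\in\cG_\rho$. Proposition
\ref{prop:Schur} and Lemma \ref{lemma:reduced} complete the proof.
\end{proof}

\section{Proof. Part III: The rate of growth}
\label{sec:rate}
From now on $-1<q,t<1$. We first reduce Theorem \ref{thm:rate} to the following
statement.

\begin{proposition}
\label{prop:finite}
$R(\theta_x)\geq\|x\|$ for every finite reduced triple $x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $R(\theta)<\infty$, then \eqref{dbounds} and Theorem \ref{thm:main} with
$\rho=1$ show that $\theta=\theta_x$, where $\gamma$ is determined by
$\theta(p_1)$. By \eqref{domination} we have $V_n(\theta_x)\leq\|x\|^n$.

For any specialization $\theta$ and triple $y$, formulas \eqref{union},
\eqref{domination} and \eqref{skewsum} give
\begin{align*}
V_n((\theta_y,\theta))\leq\sum_{m=0}^n\binom nmV_m(\theta)\|y\|^{n-m},
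\qquad\text{hence}\quad R((\theta_y,\theta))\leq R(\theta)+\|y\|.
\end{align*}
Let $x$ be reduced, and let $x^M$ be obtained from $x$ by discarding
$\alpha_i,\beta_i$ for $i>M$. By \eqref{conversion} we can write
$\theta_{x^M}=(\theta_y,\theta_x)$ with
$\|y\|\leq C\sum_{i>M}(|\alpha_i|+|\beta_i|)$. Proposition \ref{prop:finite}
gives $\|x^M\|\leq R(\theta_x)+\|y\|$. Let $M\to\infty$.
\end{proof}

The proof of Proposition \ref{prop:finite} needs three lemmas.

\begin{lemma}
\label{lemma:onerow}
Let $\la=(N)\cup\nu$ with $N\geq\nu_1$. Then $\mu\prec\la$ if and only if
$\nu\prec\mu$ and $\mu_1\leq N$. In this case
\begin{align*}
\phi_{\la/\mu}=\psi_{\mu/\nu}\prod_{j\leq N:\ \mu'_j=\nu'_j}b_\la(1,j).
\end{align*}
\end{lemma}

\begin{proof}
Both conditions say that $N\geq\mu_1\geq\nu_1\geq\mu_2\geq\cdots$. For $j\leq N$
we have $\la'_j=\nu'_j+1$, so $\la'_j>\mu'_j$ exactly when $\mu'_j=\nu'_j$. Now
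use \eqref{phipsi} and $b_\la(i+1,j)=b_\nu(i,j)$.
\end{proof}

Fix $A,B\geq0$. For a partition $\la$ let $s_j:=\max(\la'_j-A,0)$ for
$j\leq B$, and let $\kappa$ be the partition that remains after the first $A$
rows and the first $B$ columns of $\la$ are deleted. Then $\la$ is determined
by $\la_1,\dots,\la_A$, $s_1,\dots,s_B$ and $\kappa$. Write $\pi_\gamma$ for
$\theta_{(0;0;\gamma)}$.

\begin{lemma}
\label{lemma:monomial}
Let $y=(\alpha;\beta;\gamma)$ with $\alpha_1\geq\dots\geq\alpha_A>0$,
$\beta_1\geq\dots\geq\beta_B>0$, $\gamma\geq0$, and no other nonzero entries.
Put
\begin{align*}
W_y(\la):=\pi_\gamma(Q_\kappa)\prod_{i\leq A}\alpha_i^{\la_i}\prod_{j\leq B}\beta_j^{s_j}.
\end{align*}
There is $C=C(y)$ such that
$(|\la|+2)^{-C}W_y(\la)\leq\theta_y(Q_\la)\leq(|\la|+2)^CW_y(\la)$ for all
$\la$.
\end{lemma}

\begin{proof}
Suppose $A\geq1$. Let $\sigma$ be the specialization obtained by discarding
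$\alpha_1$, and let $\la=(N)\cup\nu$. By \eqref{union}, Lemma
\ref{lemma:onerow} and \eqref{row}, the number $\theta_y(Q_\la)$ is within a
constant factor of
\begin{align*}
\alpha_1^N\sum_{\mu\succ\nu,\ \mu_1\leq N}\psi_{\mu/\nu}\,
\alpha_1^{|\nu|-|\mu|}\sigma(Q_\mu).
\end{align*}
The term $\mu=\nu$ shows that the sum is at least $\sigma(Q_\nu)$. Since
$|\mu|-|\nu|\leq N$, by \eqref{Pieri} the sum is at most
$\sigma(Q_\nu)\sum_{k\leq N}\alpha_1^{-k}\sigma(g_k)$. The function
$\Pi_\sigma$ is meromorphic and has no poles in $|z|<1/\alpha_1$, so
$\alpha_1^{-k}\sigma(g_k)$ grows at most polynomially. Thus $\theta_y(Q_\la)$
equals $\alpha_1^N\sigma(Q_\nu)$ up to a polynomial factor.

Repeat this for $\alpha_2,\dots,\alpha_A$. Then apply duality and repeat it for
$\beta_1,\dots,\beta_B$. By \eqref{row}, the replacement of $Q$ by $P$ changes
each of these steps only by a bounded factor.
\end{proof}

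\begin{lemma}[``No cancellation'' lemma]
\label{lemma:block}
Let $x$ be a finite reduced triple. Suppose that
$|\alpha_1|=\dots=|\alpha_r|=a>0$ and $|\alpha_i|<a$ for $i>r$. Let $\tilde x$
be obtained from $x$ by discarding $\alpha_1,\dots,\alpha_r$. For every
$\delta>0$ there are $\delta'>0$ and $G$ such that, for all $\nu$ and all
$N\geq\nu_1+G$, the partition $\la=(N^r)\cup\nu$ satisfies
\begin{align*}
|\theta_{\tilde x}(Q_\nu)|\geq\delta\,\theta_{|\tilde x|}(Q_\nu)
\quad\Longrightarrow\quad
|\theta_x(Q_\la)|\geq\delta'\,\theta_{|x|}(Q_\la).
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{union} to expand $\theta_x(Q_\la)$ over the chains
$\mu^0\prec\mu^1\prec\dots\prec\mu^r=\la$. By interlacing, these are exactly
the chains $\mu^i=(N^i)\cup\nu^i$ with
$\nu=\nu^r\prec\nu^{r-1}\prec\dots\prec\nu^0$ and $\nu^0_1\leq N$. Apply Lemma
\ref{lemma:onerow} to each step. Common top rows do not affect $\psi$, so
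\begin{align}
\label{chains}
\frac{\theta_x(Q_\la)}{(\alpha_1\cdots\alpha_r)^N}
=\sum_{\substack{\nu=\nu^r\prec\dots\prec\nu^0\\ \nu^0_1\leq N}}
w\cdot\theta_{\tilde x}(Q_{\nu^0})\prod_{i=1}^r\psi_{\nu^{i-1}/\nu^i}\,\alpha_i^{-k_i},
\qquad k_i:=|\nu^{i-1}|-|\nu^i|.
\end{align}
Here $w$ is the product of $b_{\mu^i}(1,j)$ over $i\leq r$ and over a set of
columns $j\leq N$ that depends on $i$ and contains all $j>\nu^0_1$. For such
$j$ the box $(1,j)$ of $\mu^i$ has leg length $i-1$. By \eqref{row} we have
$w\leq C$, and uniformly as $N-\nu^0_1\to\infty$
\begin{align*}
w\to w_\infty:=\prod_{i=1}^r\frac{(t^i;q)_\infty}{(qt^{i-1};q)_\infty}>0.
\end{align*}

Consider the sum in \eqref{chains} without the factor $w$ and without the
restriction $\nu^0_1\leq N$. By \eqref{Pieri} and \eqref{domination}, the
absolute values of its terms with $k_1+\dots+k_r>L$ add up to at most
\begin{align*}
\theta_{|\tilde x|}(Q_\nu)\sum_{k_1+\dots+k_r>L}\ \prod_{i=1}^r
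a^{-k_i}\theta_{|\tilde x|}(g_{k_i}).
\end{align*}
The last sum does not depend on $\nu$. It tends to $0$ as $L\to\infty$, because
$\Pi_{\theta_{|\tilde x|}}$ converges at $1/a$. In all the other terms
$\nu^0_1\leq\nu_1+L$. Using \eqref{Pieri} once more, we conclude that uniformly
in $\nu$, as $N-\nu_1\to\infty$,
\begin{align}
\label{asymptotics}
\frac{\theta_x(Q_\la)}{(\alpha_1\cdots\alpha_r)^N}
=w_\infty\,\theta_{\tilde x}(Q_\nu)\prod_{i=1}^r\Pi_{\theta_{\tilde x}}(1/\alpha_i)
+o(1)\,\theta_{|\tilde x|}(Q_\nu).
\end{align}
By \eqref{thetax}, the only possible zeroes of $\Pi_{\theta_{\tilde x}}$ in
$|z|\leq1/a$ are the points $-1/\beta_j$. Since $x$ is reduced, the product in
\eqref{asymptotics} is nonzero. Comparing \eqref{asymptotics} for $x$ and for
$|x|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By homogeneity we may assume that $\|x\|=1$. List the nonzero entries
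$\alpha_1,\dots,\alpha_A$ and $\beta_1,\dots,\beta_B$ by non-increasing
modulus. Split each list into {\it blocks} of entries of equal modulus. The
numbers $d_\la\theta_{|x|}(Q_\la)$ with $|\la|=n$ add up to $1$. So for each
$n$ we can choose $\la$ of size $n$ with
\begin{align}
\label{likely}
d_\la\theta_{|x|}(Q_\la)\geq e^{-o(n)}.
\end{align}

\smallskip

\textbf{Step 1 (rows in one block are almost equal).} Let $D$ be the sum of
$\la_i-\la_{i'}$ over the blocks $\{i,\dots,i'\}$ of $\alpha$, plus the sum of
$s_j-s_{j'}$ over the blocks $\{j,\dots,j'\}$ of $\beta$. We claim that
$D=o(n)$.

Fix a small $\epsilon>0$. Obtain $y$ from $|x|$ by multiplying the first entry
of each block by $e^\epsilon$ and the last one by $e^{-\epsilon}$. Blocks of
size one do not change. The entries of $y$ are still non-increasing,
$\|y\|\leq\cosh\epsilon$, and $W_y(\la)=e^{\epsilon D}W_{|x|}(\la)$. By Lemma
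\ref{lemma:monomial} and \eqref{likely}
\begin{align*}
(\cosh\epsilon)^n\geq\|y\|^n\geq d_\la\theta_y(Q_\la)\geq e^{\epsilon D-o(n)}.
\end{align*}
Hence $\limsup D/n\leq\epsilon/2$, and the claim follows.

\smallskip

\textbf{Step 2 (equalizing the rows).} Fix a large integer $G$. For an index
$i$ let $i^*$ be the first index of its block. Define a partition $\hat\la$ by
the data
\begin{align*}
\hat\la_i:=\la_{i^*}+B+G(A+1-i^*),\qquad
\hat s_j:=s_{j^*}+G(B+1-j^*),\qquad\hat\kappa:=\kappa.
\end{align*}
Then $\hat\la\supset\la$ and $|\hat\la|-n\leq C(D+1)=o(n)$. By \eqref{dbounds},
Lemma \ref{lemma:monomial} and \eqref{likely} we get
$d_{\hat\la}\theta_{|x|}(Q_{\hat\la})\geq e^{-o(n)}$.

\smallskip

\textbf{Step 3 (no cancellation).} The partition $\hat\la$ is built from
$\kappa$ by prepending a group of equal columns for each block of $\beta$, and
then a group of equal rows for each block of $\alpha$. In both cases the blocks
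are taken by increasing modulus, and each new group is longer by at least $G$
than the first column or row that it precedes. We have
$|\pi_\gamma(Q_\kappa)|=\pi_{|\gamma|}(Q_\kappa)$. Apply the dual of Lemma
\ref{lemma:block} once for each block of $\beta$, and then Lemma
\ref{lemma:block} once for each block of $\alpha$. If $G$ is large enough in
terms of $x$, we obtain
$|\theta_x(Q_{\hat\la})|\geq\delta\,\theta_{|x|}(Q_{\hat\la})$ with $\delta>0$
independent of $n$. Hence $V_{|\hat\la|}(\theta_x)\geq e^{-o(n)}$, and
$R(\theta_x)\geq1$.
\end{proof}

\section{Harmonic functions of exponential growth}
\label{sec:Poisson}
In this section we prove Theorem \ref{thm:Poisson}. For $u,v\in\C^d$ let
$\sigma_{u,v}$ be the specialization
$p_k\mapsto\sum_iu_i^k-\sum_j(-v_j)^k$. The main step is to recover a single
Schur coefficient by integrating over these specializations.

\begin{lemma}
\label{lemma:measure}
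Let $\la$ be a partition of $n\geq1$ with $d$ diagonal boxes. There is a complex
measure $m_\la$ on $\{(u,v)\in\C^{2d}:\sum|u_i|+\sum|v_j|\leq2\}$, of total
variation at most $C^n\dim\la$, such that
$\int\sigma_{u,v}(S_\mu)\,dm_\la=\mathbf 1_{\mu=\la}$ for all partitions $\mu$.
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ be the Frobenius coordinates of $\la$,
and let $M:=[1/(u_i+v_j)]_{i,j=1}^d$. Let $\mu$ have Frobenius coordinates
$(a'_1,\dots,a'_l\,|\,b'_1,\dots,b'_l)$. If $l>d$, then
$\sigma_{u,v}(S_\mu)=0$. If $l\leq d$, then by the formula of Moens and Van der
Jeugt \cite{MV}
\begin{align*}
\det M\cdot\sigma_{u,v}(S_\mu)=\pm\det
\begin{bmatrix}M&\big[u_i^{a'_k}\big]_{i\leq d,\,k\leq l}\\[3pt]
\big[v_j^{b'_k}\big]_{k\leq l,\,j\leq d}&0\end{bmatrix}.
\end{align*}
Expand this in a Laurent series on a torus where $|u_i|\neq|v_j|$ for all
$i,j$. If $l<d$, each term of the determinant has a factor $1/(u_i+v_j)$ whose
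variables occur nowhere else in that term. Then every monomial has a negative
exponent. If $l=d$, the determinant is $\pm\det[u_i^{a'_k}]\det[v_j^{b'_k}]$.
So the coefficient of $u^av^b$ is $\pm\mathbf 1_{\mu=\la}$. We can therefore
take for $m_\la$ the Haar probability measure of the torus multiplied by
$\pm u^{-a}v^{-b}\det M$.

Choose the radii $|u_i|\in4^{\mathbb Z}$ and $|v_j|\in2\cdot4^{\mathbb Z}$ so
that
\begin{align*}
\frac{a_i+1}{4n}<|u_i|\leq\frac{a_i+1}{n},\qquad
\frac{b_j+1}{4n}<|v_j|\leq\frac{b_j+1}{n}.
\end{align*}
Their sum is at most $(n+d)/n\leq2$. We have $|u_i+v_j|\geq1/(8n)$ and
$d\leq\sqrt n$, so $|\det M|\leq d!\,(8n)^d\leq C^n$. Also
$|u^{-a}v^{-b}|\leq(4n)^n/\prod_ia_i!\,b_i!\leq C^nn!/\prod_ia_i!\,b_i!$. Recall
that
\begin{align*}
\dim\la=\frac{n!}{\prod_ia_i!\,b_i!}\cdot
\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)}.
\end{align*}
It remains to bound the second fraction from below by $C^{-n}$. The factors of
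its denominator have arithmetic mean $n/d$, so the denominator is at most
$(n/d)^{d^2}\leq e^nd^{d^2}$. Its numerator is at least
\begin{align*}
\prod_{i=0}^{d-1}i!\,(d-1-i)!\geq\Big(\frac{(d-1)!}{2^d}\Big)^d
\geq\frac{d^{d^2-d}}{(2e)^{d^2}}\geq C^{-n}d^{d^2}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
An integral of the stated form is harmonic by \eqref{Pieri}, and it satisfies
the growth bound by \eqref{domination}.

Conversely, let $f$ be harmonic and satisfy the bound. Define a linear
functional by $\Phi(Q_\la):=f(\la)$. Harmonicity means that $\Phi(g_1F)=\Phi(F)$
for all $F\in\Lambda$. By \eqref{dbounds} and Lemma \ref{lemma:transfer} we
have $|\Phi(S_\la)|\leq C^{|\la|}/\dim\la$ for $\la\neq\emptyset$. For $T>0$
let $m_\la^T$ be the image of $T^{-|\la|}m_\la$ under the dilation
$(u,v)\mapsto(Tu,Tv)$. Let $m_\emptyset^T$ be the unit mass at the
specialization $p_k\mapsto0$. Then
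$\int\sigma_{u,v}(S_\mu)\,dm^T_\la=\mathbf 1_{\mu=\la}$. By Lemma
\ref{lemma:measure}, for large $T$ the series
\begin{align*}
m':=\sum_\la\Phi(S_\la)\,m_\la^T
\end{align*}
converges in total variation. Hence $\Phi(F)=\int\sigma_{u,v}(F)\,dm'$ for all
$F\in\Lambda$.

By \eqref{conversion}, each $\sigma_{u,v}$ occurring here equals
$\theta_{(\alpha;\beta;0)}$, where $\alpha,\beta$ depend linearly on $(u,v)$
and $\|(\alpha;\beta;0)\|\leq CT$. Put
$x:=(\alpha;\beta;1-\sigma_{u,v}(g_1))$, and let $m$ be the image of $m'$ under
$(u,v)\mapsto x$. Then $\theta_x(g_1)=1$, the norms $\|x\|$ are bounded, and
$\theta_x(p_k)=\sigma_{u,v}(p_k)$ for $k\geq2$. So $\Phi$ and
$\int\theta_x\,m(dx)$ agree on $\C[p_2,p_3,\dots]$. Both functionals are
unchanged when the argument is multiplied by $g_1$. Since
$\Lambda=\C[g_1,p_2,p_3,\dots]$, they agree on $\Lambda$.
\end{proof}

\begin{thebibliography}{KOO}

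\bibitem[ASW]{ASW} M.~Aissen, I.J.~Schoenberg, A.M.~Whitney, On the generating
functions of totally positive sequences I, {\it J. Analyse Math.} 2 (1952),
93--103.

\bibitem[BuG]{BuG} A.~Bufetov, V.~Gorin, Stochastic monotonicity in Young graph
and Thoma theorem, {\it Int. Math. Res. Not.} 2015, no.~23, 12920--12940.

\bibitem[Del]{Del} P.~Deligne, Cat\'egories tensorielles, {\it Mosc. Math. J.}
2 (2002), 227--248.

\bibitem[Edr]{Edr} A.~Edrei, On the generating functions of totally positive
sequences II, {\it J. Analyse Math.} 2 (1952), 104--109.

\bibitem[FL]{FL} S.~Fomin, N.~Lulov, On the number of rim hook tableaux,
{\it J. Math. Sci.} 87 (1997), 4118--4123.

\bibitem[Gor]{Gor} V.~Gorin, A law of large numbers for Macdonald coherent
measures, arXiv:2609.14217.

\bibitem[Had]{Had} J.~Hadamard, Essai sur l'\'etude des fonctions donn\'ees par
leur d\'eveloppement de Taylor, {\it J. Math. Pures Appl.} 8 (1892), 101--186.

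\bibitem[Hai]{Hai} M.~Haiman, Hilbert schemes, polygraphs and the Macdonald
positivity conjecture, {\it J. Amer. Math. Soc.} 14 (2001), 941--1006.

\bibitem[Ker]{Ker} S.V.~Kerov, Generalized Hall--Littlewood symmetric functions
and orthogonal polynomials, {\it Adv. Soviet Math.} 9 (1992), 67--94.

\bibitem[KOO]{KOO} S.~Kerov, A.~Okounkov, G.~Olshanski, The boundary of the
Young graph with Jack edge multiplicities, {\it Int. Math. Res. Not.} 1998,
no.~4, 173--199.

\bibitem[Mac]{Mac} I.G.~Macdonald, {\it Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mat]{Mat} K.~Matveev, Macdonald-positive specializations of the
algebra of symmetric functions: Proof of the Kerov conjecture,
{\it Ann. of Math.} 189 (2019), 277--316; arXiv:1711.06939.

\bibitem[MV]{MV} E.M.~Moens, J.~Van der Jeugt, A determinantal formula for
supersymmetric Schur polynomials, {\it J. Algebraic Combin.} 17 (2003),
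283--307.

\bibitem[Saf]{Saf} N.~Safonkin, Remarks on Stanley's conjecture for Macdonald
polynomials, arXiv:2612.37640.

\bibitem[Sue]{Sue} S.P.~Suetin, Pad\'e approximants and efficient analytic
continuation of a power series, {\it Russian Math. Surveys} 57 (2002), 43--141.

\bibitem[Th]{Th} E.~Thoma, Die unzerlegbaren, positiv-definiten
Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe,
{\it Math. Z.} 85 (1964), 40--61.

\bibitem[VK]{VK} A.M.~Vershik, S.V.~Kerov, Asymptotic theory of characters of
the symmetric group, {\it Funct. Anal. Appl.} 15 (1981), 246--255.

\end{thebibliography}

\end{document}
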